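\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\TT}{\mathsf{t}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The bosonic string measure at any genus\\ from one odd theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Formulas for the bosonic string measure in terms of the period matrix alone have been known up to genus four, where the measure is the residue of the inverse Schottky form. We give such a formula at every genus. Its only ingredients are the first, third and fifth derivatives at the origin of one odd theta function. From them we construct $(g-2)(g-3)/2$ algebraic modular functions that cut out the Jacobian locus transversally near a general point, and we prove that the measure is the corresponding multiresidue on the Siegel upper half-space, with an explicit numerator. This establishes, in local form, the extension of the Belavin--Knizhnik formula proposed by Matone. We also write the square of the chiral measure as an explicit rational expression in these theta constants, and we obtain all the Mumford forms $\mu_{g,n}$ and the quadrics through the general canonical curve. For $g\geq5$ the equations in Matone's proposal cannot be holomorphic on the whole Siegel space, and for odd $g$ they cannot be single-valued.
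\end{abstract}

\section{Introduction}

Let $\M_g$ be the moduli space of compact Riemann surfaces of genus $g\ge2$, let $\HH_g$ be the Siegel upper half-space, and put
$$M=g(g+1)/2\ ,\qquad N=3g-3\ ,\qquad K=M-N=(g-2)(g-3)/2\ .$$
Belavin and Knizhnik \cite{BK} showed that the Polyakov measure is $|F|^2(\det{\rm Im}\,\tau)^{-13}$, where $\tau$ is the period matrix and $F$ is the holomorphic $N$-form given by Mumford's isomorphism $\lambda_2\cong\lambda_1^{13}$. For $g=2,3,4$ the form $F$ is proportional to
\be\label{low}
\frac{\bigwedge_{i\le j}d\tau_{ij}}{\chi_5^2}\ ,\qquad
\frac{\bigwedge_{i\le j}d\tau_{ij}}{\chi_{18}^{1/2}}\ ,\qquad
\Res\frac{\bigwedge_{i\le j}dZ_{ij}}{F_4(Z)}\ ,
\ee
respectively \cite{BK,BKMP,Morozov,MV}. Here $\chi_5$ and $\chi_{18}$ are the products of the even theta constants, and $F_4$ is the Schottky--Igusa form.

The formulas available at arbitrary genus are of another kind. They involve points of the surface \cite{BM,VV,Fay92,MV2} or infinite products over a Schottky group \cite{Ichikawa}. Eliminating the points was posed as a problem in \cite{MV}; see also the recent account in \cite[Section 1.1]{DFS}.

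Matone \cite{Matone} proposed that the last formula in (\ref{low}) extends to every genus as
\be\label{proposal}
F=\Res\frac{\bigwedge_{i\le j}dZ_{ij}}{F^1(Z)\cdots F^K(Z)}\ ,
\ee
where the $F^j$ vanish on the Jacobian locus and have modular weights adding up to $12-g$. In support of this he expressed $F$ through the Jacobian determinant of the functions $\sum_l\Lambda^j_l\,\theta(e^l,Z)$. There the $e^l$ are suitable singular points of the theta divisor and the matrix $\Lambda$ is left undetermined, so that $F$ is obtained only up to an unknown function of the moduli.

We give an explicit solution. Fix an odd characteristic $\nu$ and let $x_0$ be the linear term of $\theta[\nu](u,Z)$ in $u\in\CC^g$. If $Z$ is close to a general period matrix, $x_0$ can be completed to linear coordinates $x_0,x_1,\ldots,x_{g-1}$ in which the divisor $\theta[\nu]=0$ reads
\be\label{normal}
x_0=\frac13\sum_ax_a^3+\sum_{a<b<c}S_{abc}(Z)\,x_ax_bx_c+h(x_1,\ldots,x_{g-1})+O(x^7)\ ,
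\ee
where $a,b,c\ge1$ and $h$ is a quintic form without the monomials $x_a^5$. Let $\rho(Z)=\det(\partial x/\partial u)$ and let $-\frac14G_{ab}(Z)$ be the coefficient of $x_ax_b^4$ in $h$. We prove that for every $g\ge2$
\be\label{main}
\boxed{\;F=\pm\frac{2^K}{(2\pi i)^M}\,\Res\,
\frac{\rho^{\,g-8}\,(G_{12}G_{13}\cdots G_{1,g-1})^{(g-4)/2}\ \bigwedge_{i\le j}dZ_{ij}}
{\prod_{2\le b<c\le g-1}S_{1bc}}\;}
\ee
outside a proper analytic subset of the moduli space. The constant refers to the normalization of $F$ used in \cite{MV,Matone}. For $g=2,3,4$ one recovers (\ref{low}). Finding the coordinates in (\ref{normal}) is an algebraic operation on the derivatives of $\theta[\nu]$ at $u=0$, which we call theta constants. We also give a formula for the square of $F$ that is rational in them.

Two earlier ideas are essential here. The use of an odd spin structure to compute the Mumford form is due to Beilinson and Manin \cite{BM}. McCrory, Shifrin and Varley \cite{MSV} discovered that the cubic in (\ref{normal}) is a sum of $g-1$ cubes for a general Jacobian. They used this to construct modular forms vanishing on Jacobians, and recovered $F_4$. The new step concerns the quintic $h$. It contains exactly the data of the Beilinson--Manin construction that the cubic misses, and through the heat equation it also gives the differentials of the $S_{abc}$. Explicit equations having the Jacobian locus as a component are known \cite{FGSM}, but a residue formula requires in addition their transversality and the value of their Jacobian determinant.

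In section 2 we reduce the Mumford forms to local data at the zeros of an odd spinor. In section 3 we read these data from the theta function and obtain all the $\mu_{g,n}$. Section 4 contains the rational formula. In section 5 we prove (\ref{main}) and show that singularities, and for odd $g$ branching, are unavoidable in (\ref{proposal}).

\section{The Mumford forms and an odd spin structure}

Let $C$ be a marked Riemann surface with normalized differentials $\omega_1,\ldots,\omega_g$. We identify $\omega_i\omega_j$ with $d\tau_{ij}/2\pi i$ by the Kodaira--Spencer map. Put $r=g-1$. The indices $a,b,c,d,e$ run from $1$ to $r$, and $\alpha,\beta$ from $0$ to $r$. Let $N_n=h^0(K_C^n)$, so that $N_1=g$ and $N_n=(2n-1)r$ for $n\ge2$.

We use the prime form $E$, Fay's $g/2$-differential $\sigma$ and the Riemann class $\Delta$. Points are taken on the universal cover and identified with their Abel images. For $n\ge2$, $m=2n-1$ and $\psi_1,\ldots,\psi_{N_n}\in H^0(K_C^n)$, the expressions
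\begin{align}
\kappa[\omega]&=\frac{\det\omega_i(z_j)\ \sigma(y)\prod_jE(y,z_j)}{\theta(\sum_jz_j-y-\Delta)\prod_j\sigma(z_j)\prod_{i<j}E(z_i,z_j)}\ ,\label{k1}\\
\kappa[\psi]&=\frac{\det\psi_i(z_j)}{\theta(\sum_jz_j-m\Delta)\prod_j\sigma(z_j)^m\prod_{i<j}E(z_i,z_j)}\label{kn}
\end{align}
do not depend on the points. The Mumford form is $\mu_{g,n}=\Phi_n/\Phi_1^{\,6n^2-6n+1}$, where
\be\label{Phi}
\Phi_1=\omega_1\wedge\cdots\wedge\omega_g\ ,\qquad
\Phi_n=\frac{\kappa[\omega]^{m^2}}{\kappa[\psi]}\,\psi_1\wedge\cdots\wedge\psi_{N_n}
\ee
for any basis $\psi$. These facts are due to \cite{VV,Fay92}, and we use them as stated in \cite{MV}. The chiral measure is $F=\Phi_2$. Number the products $\omega_i\omega_j$ as $\omega^{(2)}_1,\ldots,\omega^{(2)}_M$, and the entries of $Z$ in the same way. The vector-valued Teichm\"uller modular form of \cite{MV}, of weight $12-g$, is defined by
\be\label{bracket}
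\omega^{(2)}_{i_1}\wedge\cdots\wedge\omega^{(2)}_{i_N}=\epsilon_{i_1\ldots i_M}\,[i_{N+1},\ldots,i_M|\tau]\,F\ ,
\ee
where $i_1,\ldots,i_M$ is a permutation of $1,\ldots,M$.

Fix an odd characteristic $\nu$ and write
$$\vartheta(u)=\theta[\nu](u,\tau)\ ,\qquad\theta_i=\frac{\partial\vartheta}{\partial u_i}(0)\ ,\qquad v=\sum_i\theta_i\omega_i\ .$$
If $v\neq0$, its divisor is $2D$, where $D=p_1+\cdots+p_r$ and $h^0(D)=1$. In this case \cite{Fay73}
\be\label{prime}
E(y,z)=\frac{\vartheta(z-y)}{\sqrt{v(y)}\sqrt{v(z)}}\ .
\ee
We call $C$ {\it regular} if $v\ne0$ and the $p_a$ are distinct. We then choose a local coordinate $t_a$ centered at $p_a$ such that
$$v=t_a^2\,dt_a\ ,$$
as is customary in the theory of the Bergman tau function (see \cite{Basok}). It is unique up to a cube root of unity. All values and derivatives at $p_a$ are taken in this coordinate.

The only holomorphic differentials vanishing on $D$ are the multiples of $v$. Hence there is a basis $\phi_0=v,\phi_1,\ldots,\phi_r$ of $H^0(K_C)$ such that near $p_b$
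\be\label{phi}
\phi_a=(\delta_{ab}+A_{ab}t_b+B_{ab}t_b^2+\cdots)\,dt_b\ .
\ee
Each $\phi_a$ is unique up to adding a multiple of $v$, which does not change $A$. The residues of $\phi_a\phi_b/v$ add up to zero, so
\be\label{anti}
A_{ab}+A_{ba}=0\ .
\ee
Write $\phi_\alpha=\sum_iX_{\alpha i}\omega_i$ and $\rho=\det X$.

\begin{lemma}\label{generic}
Outside a proper analytic subset of Teichm\"uller space, $C$ is regular and $A_{ab}\ne0$ for all $a\ne b$.
\end{lemma}

\begin{proof}
Any $r$ distinct Weierstrass points of a hyperelliptic surface form the divisor of a spin structure with $h^0=1$. The modular group is transitive on odd characteristics. The regular surfaces therefore form the complement of a proper analytic subset, which is connected.

Suppose that $g\geq3$ and that some $A_{ab}$ with $a\ne b$ vanishes on an open set. By analytic continuation, one such coefficient vanishes on all small deformations of a regular hyperelliptic surface $C_0$. This property does not depend on the marking, and it persists along paths of regular surfaces. By moving the branch points we can return to $C_0$ with any prescribed permutation of $p_1,\ldots,p_r$. So all the $A_{ab}$ vanish near $C_0$. There every $\phi_a\phi_b$ with $a\neq b$ is divisible by $v$, and the products $\phi_\alpha\phi_\beta$ span a space of dimension at most $g+r<N$. This contradicts Max Noether's theorem that they span $H^0(K_C^2)$ when $C$ is not hyperelliptic.
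\end{proof}

For $q_1,\ldots,q_\ell\in H^0(K_C^n)$, with $\ell=N_n-N_{n-1}$, let $J_n(q)$ be the determinant whose $k$th row is
$$\bigl(q_k(p_1),\ldots,q_k(p_r),\ q_k'(p_1),\ldots,q_k'(p_r)\bigr)\ .$$
For $n=2$ we have $\ell=2r-1$, and the entry $q_k'(p_1)$ is omitted. A power of $v$ in front of a wedge product is understood to multiply each factor. The next lemma is a version of the construction of \cite{BM}. We derive it from (\ref{Phi}) in order to keep track of the constant.

\begin{lemma}\label{BMlemma}
If $C$ is regular, then for every $n\ge2$
\be\label{recursion}
v\Phi_{n-1}\wedge q_1\wedge\cdots\wedge q_\ell=\pm\,\rho^{\,8(n-1)}J_n(q)\,\Phi_n\ .
\ee
\end{lemma}

\begin{proof}
Fix lifts of the $p_a$. After an integral shift of $\nu=(\nu',\nu'')$, which at most changes the sign of $\vartheta$, we have $D-\Delta=\tau\nu'+\nu''$ in $\CC^g$. For $m$ odd and a divisor $\xi$ of degree $mr$, the definition of theta functions with characteristics gives
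$$\theta(\xi-m\Delta)=\pm\,k_0^{m^2}e^{-2\pi i\,m\,\nu'\cdot\xi}\,\vartheta(\xi-mD)\ ,$$
with $k_0\neq0$ independent of $m$ and $\xi$. Thus $\kappa[\omega]^{m^2}/\kappa[\psi]$ changes at most by a sign if in (\ref{k1}) and (\ref{kn}) we replace $\theta$ by $\vartheta$, $\Delta$ by $D$, and $\sigma(z)$ by $k\,e^{-2\pi i\nu'\cdot z}\sigma(z)$, for any constant $k\ne0$. We make these replacements and keep the letters $\sigma$ and $\kappa$. Put $P=\prod_{a<b}E(p_a,p_b)$.

In (\ref{k1}) take the points $z_j$ to be $p_1,\ldots,p_r,z$. The determinant becomes $\pm v(z)/\rho$, and (\ref{prime}) gives
$$\kappa[\omega]=\pm\frac{s(y)}{s(z)}\,\frac1{\rho\,P\prod_a\sigma(p_a)}\ ,\qquad
s(z):=\frac{\sigma(z)\prod_aE(p_a,z)}{\sqrt{v(z)}}\ .$$
So $s$ is constant, and we choose $k$ to make $s=1$. Letting $z\to p_a$ we find
\be\label{sigma}
\sigma(z)^2\prod_aE(p_a,z)^2=v(z)\ ,\qquad\sigma(p_a)=\pm\prod_{b\ne a}E(p_b,p_a)^{-1}\ .
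\ee
It follows that $\prod_a\sigma(p_a)=\pm P^{-2}$ and
\be\label{kP}
\kappa[\omega]=\pm P/\rho\ .
\ee

Let $n=2$. Apply (\ref{kn}) to $(v\omega_1,\ldots,v\omega_g,q_1,\ldots,q_\ell)$, keeping $z_1,\ldots,z_g$ general and letting the other points tend to the divisor $2D-p_1$. When two points meet at $p_b$, the prime form between them turns their two columns into the value and the derivative at $p_b$. These vanish on multiples of $v$. The numerator therefore becomes
$$\pm J_2(q)\det\omega_i(z_j)\prod_jv(z_j)\ .$$
In the denominator, the factors involving only the $p_a$ are $P^{-12}\sigma(p_1)^{-3}$ from the $\sigma$'s and $P^4\sigma(p_1)^2$ from the prime forms, up to sign. By (\ref{sigma}) the whole denominator becomes
$$\pm\,\vartheta\Bigl(\sum_jz_j-p_1-D\Bigr)\,\frac{\prod_jv(z_j)\sigma(z_j)\ \prod_{i<j}E(z_i,z_j)}{P^8\,\sigma(p_1)\prod_jE(p_1,z_j)}\ .$$
Comparison with (\ref{k1}) at $y=p_1$ gives $\kappa[v\omega,q]=\pm P^8J_2(q)\,\kappa[\omega]$.

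Let $n\ge3$ and let $\psi$ be a basis of $H^0(K_C^{n-1})$. Apply (\ref{kn}) to $(v\psi,q)$ and let $2r$ of the points tend to $2D$. The factors $v(z_j)$ again cancel by (\ref{sigma}), and the $p_a$ contribute $P^{-4m}P^4$ to the denominator. Hence $\kappa[v\psi,q]=\pm P^{4m-4}J_n(q)\,\kappa[\psi]$.

Since $m^2-(m-2)^2=4m-4=8(n-1)$, in both cases (\ref{recursion}) follows from (\ref{Phi}) and (\ref{kP}).
\end{proof}

\section{The Mumford forms in terms of theta constants}

The quantities $\phi_a$, $\rho$ and $A_{ab}$ were defined by means of the points $p_a$. We now obtain them from the theta function alone.

Complete $x_0=\sum_i\theta_iu_i$ to linear coordinates $(x_0,x)=(x_0,x_1,\ldots,x_r)$ on $\CC^g$, and let $\vartheta=x_0+T_3+T_5+\cdots$ be the Taylor expansion. Near the origin the divisor $\vartheta=0$ is the graph of an odd function,
$$x_0=f(x)+h(x)+O(x^7)\ ,$$
with $f$ cubic and $h$ quintic. Substitution in $\vartheta$ gives
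\be\label{fh}
f=-T_3(0,x)\ ,\qquad h=-T_5(0,x)-f\,\eta\ ,\qquad\eta:=\frac{\partial T_3}{\partial x_0}(0,x)\ .
\ee
The cubic $f$ is a form on the hyperplane $x_0=0$ and does not depend on the choice of the other coordinates. These definitions make sense at every $Z\in\HH_g$ where the gradient of $\theta[\nu]$ is not zero.

\begin{proposition}\label{jets}
Let $C$ be regular. In the coordinates $x_\alpha=\sum_iX_{\alpha i}u_i$,
\be\label{quintic}
f=\frac13\sum_ax_a^3\ ,\qquad
h=-\frac14\sum_ax_a\Bigl(\sum_bA_{ab}x_b^2\Bigr)^2-\frac13\sum_{a,b}B_{ab}\,x_a^2x_b^3\ .
\ee
\end{proposition}

The formula for $f$ is the observation of \cite{MSV} mentioned in the introduction.

\begin{proof}
By Riemann's theorem, $\vartheta$ vanishes at $u=\sum_b\int_{p_b}^{z_b}\omega$ for all points $z_b$. If $z_b$ is near $p_b$ and has coordinate $t_b$, then (\ref{phi}) gives
$$x_0=\frac13\sum_at_a^3\ ,\qquad x_a=t_a+\frac12\sum_bA_{ab}t_b^2+\frac13\sum_bB_{ab}t_b^3+O(t^4)\ .$$
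Put $y_a=\sum_bA_{ab}x_b^2$. The inverse of the second relation is
$$t_a=x_a-\frac12y_a+\frac12\sum_bA_{ab}x_by_b-\frac13\sum_bB_{ab}x_b^3+O(x^4)\ .$$
Therefore
$$x_0=\frac13\sum_ax_a^3-\frac12\sum_ax_a^2y_a+\frac14\sum_ax_ay_a^2+\frac12\sum_{a,b}x_a^2A_{ab}x_by_b-\frac13\sum_{a,b}B_{ab}x_a^2x_b^3+O(x^6)\ .$$
By (\ref{anti}) the second term vanishes and the fourth equals $-\frac12\sum_bx_by_b^2$.
\end{proof}

Subscripts on $\vartheta$, $f$, $h$ and $\eta$ will denote derivatives at the origin with respect to the $x_\alpha$. For distinct $a,b,c$, equations (\ref{quintic}) and (\ref{fh}) give
\be\label{AA}
A_{ab}A_{ac}=-\frac12h_{abbcc}=\frac12\vartheta_{abbcc}\ ,\qquad
A_{ab}^2=-\frac16h_{abbbb}=\frac16\bigl(\vartheta_{abbbb}+8\vartheta_{0ab}\bigr)\ .
\ee
The Hessian determinant of $f$ is a nonzero multiple of $x_1\cdots x_r$. The equation $f=\frac13\sum x_a^3$ therefore determines the $x_a$ up to order, cube roots of unity and the addition of multiples of $x_0$. These are exactly the choices made in section 2. So any linear forms with $f=\frac13\sum x_a^3$ arise from a basis (\ref{phi}), and we may forget the points $p_a$.

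\begin{theorem}\label{Thall}
Let $C$ be regular. Write $f=\frac13\sum_ax_a^3$ with $x_a=\sum_iX_{ai}u_i$, and put $X_{0i}=\theta_i$, $\phi_\alpha=\sum_iX_{\alpha i}\omega_i$ and $\rho=\det X$. Define $A_{1b}$, up to sign, by (\ref{AA}), and assume that $A_{12}\cdots A_{1r}\ne0$, as is true for general $C$. Then
\be\label{Fexplicit}
F=\pm\frac{\bigwedge_{\alpha=0}^r\phi_0\phi_\alpha\ \wedge\ \bigwedge_{a=1}^r\phi_a^2\ \wedge\ \bigwedge_{b=2}^r\phi_1\phi_b}{\rho^{\,9}\,A_{12}A_{13}\cdots A_{1r}}\ .
\ee
More generally, for $g\ge3$ and $n\ge2$,
\be\label{alln}
\Phi_n=\pm\,\rho^{-4n(n-1)}\ v^{n-1}\Phi_1\wedge v^{n-2}\Omega_2\wedge\cdots\wedge v\,\Omega_{n-1}\wedge\Omega_n\ ,
\ee
where
$$\Omega_k=\bigwedge_{a=1}^r\phi_a^k\ \wedge\ \bigwedge_{b=2}^r\frac{\phi_1\phi_b^{k-1}}{A_{1b}}\ \wedge\ \frac{\phi_2\phi_1^{k-1}}{A_{12}}$$
and the last factor is omitted for $k=2$.
\end{theorem}

\begin{proof}
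Since $A_{aa}=0$, the differential $\phi_a^k$ has value $\delta_{ab}$ and derivative zero at $p_b$. For $a\ne b$, the differential $\phi_a\phi_b^{k-1}$ vanishes on $D$ and has derivative $A_{ab}$ at $p_b$. Its derivative at the other points of $D$ is zero, except at $p_a$ when $k=2$. As $J_2$ omits the derivative at $p_1$, the determinant $J_k$ of the factors of $\Omega_k$ is $\pm1$ for every $k\geq2$. Iterating Lemma \ref{BMlemma} gives (\ref{alln}). The case $n=2$ also holds for $g=2$, and it is (\ref{Fexplicit}) because $\phi_0\wedge\cdots\wedge\phi_r=\rho\,\Phi_1$.
\end{proof}

\section{The bosonic measure as a determinant of theta constants}

The decomposition of $f$ into cubes can be avoided. Let $C$ be regular and number the $u_i$ so that $\theta_g\ne0$. Compute $f$ and $h$ by (\ref{fh}) in the coordinates $(x_0,u_1,\ldots,u_r)$, and put
$$\ff_{ijk}=\frac12\frac{\partial^3f}{\partial u_i\partial u_j\partial u_k}\ ,\qquad
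\hh_{klmnp}=\frac{\partial^5h}{\partial u_k\partial u_l\partial u_m\partial u_n\partial u_p}\ .$$
In this section repeated tensor indices are summed from $1$ to $r$. Let $\ff_i$ be the matrix $(\ff_{ijk})_{jk}$, and choose $w\in\CC^r$ such that $\ff_w=w^i\ff_i$ is invertible. Define
$$\TT_{ij}=\tr\bigl(\ff_w^{-1}\ff_i\,\ff_w^{-1}\ff_j\bigr)\ ,\qquad
\ff^{ijk}=(\ff_w^{-1})^{il}(\ff_w^{-1})^{jm}(\TT^{-1})^{kn}\,\ff_{lmn}\ .$$
The proof below shows that such a $w$ exists and that $\TT$ is invertible. For symmetric $r\times r$ matrices $Q$ and $Q'$, set $\hat Q_{ij}=Q_{ij}-\ff_{ijk}\ff^{klm}Q_{lm}$ and
$$\langle Q,Q'\rangle=-2\,\hh_{klmnp}\,\ff^{kjj'}\Bigl(\ff^{lmi}\ff^{npi'}-\frac23\,\ff^{lms}\ff^{nps'}\ff^{ii's''}\ff_{ss's''}\Bigr)\hat Q_{ij}\hat Q'_{i'j'}\ .$$
All these quantities are rational functions of the first, third and fifth derivatives of $\theta[\nu]$ at the origin.

\begin{theorem}\label{Thrational}
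Let $C$ be regular and let $Q^1,\ldots,Q^{g-2}$ be symmetric matrices. Put
$$\Xi=v\omega_1\wedge\cdots\wedge v\omega_g\ \wedge\ \bigwedge_{k=1}^{r}\ff_{ijk}\,\omega_i\omega_j\ \wedge\ \bigwedge_{k=1}^{g-2}Q^k_{ij}\,\omega_i\omega_j\ .$$
Then
\be\label{rational}
\theta_g^{16}\,(\det\ff_w)^6\,(\det\TT)^3\,\det\bigl(\langle Q^k,Q^l\rangle\bigr)_{k,l}\ \ F^{\otimes2}=(g-1)\ \Xi^{\otimes2}\ .
\ee
If $g=2$ or $C$ is not hyperelliptic, both sides are nonzero for general $Q^k$.
\end{theorem}

\begin{proof}
By adding multiples of $x_0$ we may take $x_a=Y_{ai}u_i$, with $Y$ an $r\times r$ matrix. Then $\rho=\pm\theta_g\det Y$ and $\ff_{ijk}=\sum_aY_{ai}Y_{aj}Y_{ak}$. With $\varepsilon_a=Y_{ai}w^i$ we have
$$\ff_w={}^tY\diag(\varepsilon_a)\,Y\ ,\qquad\TT={}^tY\diag(\varepsilon_a^{-2})\,Y\ .$$
Both are invertible when all the $\varepsilon_a$ are nonzero, and then
\be\label{Y6}
(\det\ff_w)^2\det\TT=(\det Y)^6\ ,\qquad\ff^{ijk}=\sum_a(Y^{-1})_{ia}(Y^{-1})_{ja}(Y^{-1})_{ka}\ .
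\ee

The pairing $\langle Q,Q'\rangle$ is a complete contraction of tensors, so we may compute it in the coordinates $x_a$. There the components of both $\ff_{ijk}$ and $\ff^{ijk}$ are $1$ when the three indices agree and $0$ otherwise. In particular $\hat Q$ is $Q$ with its diagonal removed. Write $q_k=Q^k_{ij}\omega_i\omega_j=\sum_{a,b}Q^k_{ab}\phi_a\phi_b$, so that $q_k'(p_b)=2\sum_{a\neq b}Q^k_{ab}A_{ab}$. By (\ref{AA}) and (\ref{anti}),
$$\langle Q^k,Q^l\rangle=-2\sum_b\sum_{a,c\ne b}\Bigl(1-\frac23\delta_{ac}\Bigr)h_{baacc}\,Q^k_{ab}Q^l_{cb}=\sum_bq_k'(p_b)\,q_l'(p_b)\ .$$
Again by (\ref{anti}), the vectors $(q_k'(p_b))_b$ lie in the hyperplane of $\CC^r$ on which the coordinates add up to zero. The basis $\mathbf e_b-\mathbf e_1$, $b\ge2$, of this hyperplane has Gram determinant $r$. Hence
$$\det\bigl(\langle Q^k,Q^l\rangle\bigr)=r\,W^2\ ,\qquad W:=\det\bigl(q_k'(p_b)\bigr)_{k,\ b\ge2}\ .$$

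Finally $\ff_{ijk}\omega_i\omega_j=\sum_aY_{ak}\phi_a^2$, and Lemma \ref{BMlemma} gives
$$\Xi=\pm\rho^8\,(\det Y)\,W\,F=\pm\,\theta_g^8\,(\det Y)^9\,W\,F\ .$$
Squaring and using (\ref{Y6}) proves (\ref{rational}). For the last assertion, the $v\omega_i$ and the $\phi_a^2$ are linearly independent, and by Noether's theorem some of the $\phi_a\phi_b$ complete them to a basis.
\end{proof}

Since $\omega_i\omega_j=d\tau_{ij}/2\pi i$, the form $\Xi$ is explicit in the period matrix. The absolute value of (\ref{rational}) gives $|F|^2$, and hence the Polyakov measure, with no algebraic equation to solve and no sign to choose.

\section{The multiresidue formula at any genus}

To write a residue we must extend the coordinates $x_a$ away from the Jacobian locus.

\begin{lemma}\label{normalform}
Let $C$ be regular, with period matrix $\tau$. For $Z$ near $\tau$ there are linear forms $x_1,\ldots,x_r$, holomorphic in $Z$, in which the theta divisor has the form (\ref{normal}). They are unique once their values at $\tau$ are fixed modulo $x_0$. The functions $S_{abc}$, $\rho$ and $G_{ab}$ are algebraic in the theta constants. Up to roots of unity they transform with the modular weights
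$$0\ ,\qquad (g+8)/6\ ,\qquad -1/3\ .$$
On the Jacobian locus, $S_{abc}=0$ and $G_{ab}=A_{ab}^2$.
\end{lemma}

\begin{proof}
Consider the polynomial map that sends $r$ linear forms $x_a$ in $r$ variables and numbers $S_{abc}$ to the cubic $\frac13\sum x_a^3+\sum S_{abc}x_ax_bx_c$. At $S=0$ its differential is
\be\label{differential}
\sum_ax_a^2\,\delta x_a+\sum_{a<b<c}\delta S_{abc}\,x_ax_bx_c\ .
\ee
This is an isomorphism when the $x_a$ are independent, because the monomials $x_a^2x_b$ and the square-free monomials form a basis of the cubics. The inverse function theorem gives the $S_{abc}$, and the $x_a$ modulo $x_0$, as holomorphic algebraic functions of $f$. Replacing $x_a$ by $x_a+k_ax_0$ changes $h$ to $h-f\sum_ak_a\,\partial f/\partial x_a$. This changes the coefficient of $x_a^5$ by $-k_a/3$, so exactly one choice of the $k_a$ removes these monomials.

A modular transformation $Z\mapsto\hat Z$ with automorphy matrix $j$ acts by $\hat u={}^tj^{-1}u$ and
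$$\theta[\hat\nu](\hat u,\hat Z)=s\,e^{q(u)}\,\theta[\nu](u,Z)\ ,\qquad s^8=(\det j)^4\ ,$$
where $q$ is a quadratic form. So the two divisors correspond, and $\hat x_0=sx_0$. The coordinates $\hat x_a=s^{1/3}x_a$ again give the form (\ref{normal}), with
$$\hat S_{abc}=S_{abc}\ ,\qquad\hat\rho=s^{1+r/3}(\det j)\,\rho\ ,\qquad\hat G_{ab}=s^{-2/3}G_{ab}\ .$$
These are the stated weights. The last assertion follows from Proposition \ref{jets}.
\end{proof}

At the point $\tau$ we use the cotangent vectors of $\HH_g$
$$\zeta_{\alpha\beta}=\frac1{2\pi i}\sum_{i,j}X_{\alpha i}X_{\beta j}\,dZ_{ij}\ .$$
The pull-back of $\zeta_{\alpha\beta}$ to the moduli space is $\phi_\alpha\phi_\beta$.

\begin{proposition}\label{dS}
Let $C$ be regular. For $a<b<c$ we have at $Z=\tau$
\be\label{quadric}
dS_{abc}=-\frac12\sum_{\alpha,\beta}\bigl(\vartheta_{abc\alpha\beta}-\vartheta_{0bc}\vartheta_{a\alpha\beta}-\vartheta_{0ac}\vartheta_{b\alpha\beta}-\vartheta_{0ab}\vartheta_{c\alpha\beta}\bigr)\,\zeta_{\alpha\beta}\ .
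\ee
Modulo the $\zeta_{0\alpha}$ this reduces to
\be\label{triangle}
dS_{abc}\equiv-2\bigl(A_{ab}A_{ac}\,\zeta_{bc}+A_{ba}A_{bc}\,\zeta_{ac}+A_{ca}A_{cb}\,\zeta_{ab}\bigr)\ .
\ee
\end{proposition}

\begin{proof}
Freeze the coordinates $x_\alpha$ at their values at $\tau$ and vary $Z$. The heat equation reads
\be\label{heat}
\delta\vartheta=\frac12\sum_{\alpha,\beta}\zeta_{\alpha\beta}\frac{\partial^2\vartheta}{\partial x_\alpha\partial x_\beta}\ .
\ee
To first order, the tangent hyperplane of the theta divisor moves to $x_0=-\sum_d\delta\vartheta_d\,x_d$. The new cubic $f$ is the restriction of $-T_3-\delta T_3$ to this hyperplane. Its coefficient of $x_ax_bx_c$ is
$$-\delta\vartheta_{abc}+\vartheta_{0bc}\,\delta\vartheta_a+\vartheta_{0ac}\,\delta\vartheta_b+\vartheta_{0ab}\,\delta\vartheta_c\ .$$
By (\ref{differential}) this coefficient is $\delta S_{abc}$. Substituting (\ref{heat}) gives (\ref{quadric}).

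Now take $(\alpha,\beta)=(d,e)$ with $d,e\geq1$. By (\ref{fh}) the bracket in (\ref{quadric}) equals
$$-h_{abcde}-(f\eta)_{abcde}+\eta_{bc}f_{ade}+\eta_{ac}f_{bde}+\eta_{ab}f_{cde}\ .$$
A third derivative of $f$ vanishes unless its three indices agree. As $a,b,c$ are distinct, the Leibniz rule shows that the last four terms cancel. Thus $dS_{abc}\equiv\frac12\sum_{d,e}h_{abcde}\,\zeta_{de}$. By (\ref{quintic}), the only terms of $h$ divisible by $x_ax_bx_c$ are $-\frac12A_{ab}A_{ac}\,x_ax_b^2x_c^2$ and its two cyclic permutations. This gives (\ref{triangle}).
\end{proof}

If functions $S_1,\ldots,S_K$ have independent differentials, the multiresidue of the form $\Psi\wedge\bigwedge_j(dS_j/S_j)$ is the restriction of $\Psi$ to their common zero set. Put
$$R=\rho^{\,g-8}\,(G_{12}G_{13}\cdots G_{1r})^{(g-4)/2}\ .$$

\begin{theorem}\label{Thres}
Let $g\ge2$ and let $C$ be regular with $A_{12}\cdots A_{1r}\ne0$. Near $\tau$, the $K$ functions $S_{1bc}$, $2\le b<c\le r$, have independent differentials, their common zero set is the image of a neighbourhood of $C$ under the period map, and
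\be\label{residue}
F=\pm\frac{2^K}{(2\pi i)^M}\,\Res\frac{R\ \bigwedge_{i\le j}dZ_{ij}}{\prod_{2\le b<c\le r}S_{1bc}}\ .
\ee
The right-hand sides of (\ref{quadric}) for $a=1$, with $\zeta_{\alpha\beta}$ replaced by $x_\alpha x_\beta$, form a basis of the quadrics containing the canonical curve. Moreover
\be\label{minors}
[i_{N+1},\ldots,i_M|\tau]=\pm\frac{(\pi i)^K}{R}\,\det\Bigl(\frac{\partial S_{1bc}}{\partial Z_{i_k}}\Bigr)_{(bc),\ k>N}\,\Big|_{Z=\tau}\ .
\ee
\end{theorem}

\begin{proof}
Consider the $N$-covector
$$\Psi=\frac{\bigwedge_\alpha\zeta_{0\alpha}\wedge\bigwedge_a\zeta_{aa}\wedge\bigwedge_{b\ge2}\zeta_{1b}}{\rho^{\,9}A_{12}\cdots A_{1r}}\ .$$
By Theorem \ref{Thall} it pulls back to $\pm F$. In particular the period map is an immersion at $C$. Modulo the covectors that occur in $\Psi$, equation (\ref{triangle}) gives $dS_{1bc}\equiv-2A_{1b}A_{1c}\,\zeta_{bc}$. Each index $b\ge2$ belongs to $g-3$ of the pairs $(b,c)$. Also $\bigwedge_{\alpha\le\beta}\zeta_{\alpha\beta}=\pm(2\pi i)^{-M}\rho^{\,g+1}\bigwedge_{i\le j}dZ_{ij}$. Therefore
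\be\label{wedge}
\Psi\wedge\bigwedge_{b<c}dS_{1bc}=\pm\,2^K\rho^{-9}\prod_{b\geq2}A_{1b}^{\,g-4}\bigwedge_{\alpha\le\beta}\zeta_{\alpha\beta}
=\pm\frac{2^KR}{(2\pi i)^M}\bigwedge_{i\le j}dZ_{ij}\ .
\ee
This is not zero, so the $S_{1bc}$ define a smooth germ of dimension $N$. The germ contains the image of the period map, and hence coincides with it. Equation (\ref{wedge}) holds at all nearby period matrices, which proves (\ref{residue}).

The $dS_{1bc}$ are a basis of the conormal space. This space is the kernel of ${\rm Sym}^2H^0(K_C)\to H^0(K_C^2)$, that is, the space of quadrics through the curve. Finally, by (\ref{bracket}) the covectors $(2\pi i)^{-N}dZ_{i_1}\wedge\cdots\wedge dZ_{i_N}$ and $\pm\epsilon_{i_1\ldots i_M}[i_{N+1},\ldots,i_M|\tau]\,\Psi$ have the same pull-back. Their products with $\bigwedge dS_{1bc}$ are thus equal, and (\ref{wedge}) gives (\ref{minors}).
\end{proof}

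Together with Lemma \ref{generic} this proves (\ref{main}). By Lemma \ref{normalform} the weight of $R$ is
$$\frac{(g-8)(g+8)}6-\frac{(g-2)(g-4)}6=g-12\ .$$
For $g\geq4$ we therefore obtain (\ref{proposal}) by taking for $F^1$ a constant multiple of $S_{123}/R$, and for the other $F^j$ the remaining $S_{1bc}$. Each transforms by a scalar factor, and the weights $12-g,0,\ldots,0$ have the sum required in \cite{Matone}. Near a general period matrix the Polyakov measure is, up to a constant,
$$\frac{|R(Z)|^2}{(\det{\rm Im}\,Z)^{13}}\prod_{2\le b<c\le g-1}\delta^{(2)}\bigl(S_{1bc}(Z)\bigr)\ \Bigl|\bigwedge_{i\le j}dZ_{ij}\Bigr|^2\ .$$
The statement is local along the Jacobian locus. We do not claim that the analytic continuations of the $S_{1bc}$ have no other common zeros.

Let us compare with (\ref{low}). For $g=2$ and $g=3$ there is no residue to take, and we find $\rho^6\propto\chi_5^2$ and $\rho^{10}G_{12}\propto\chi_{18}$. Lemma \ref{normalform} indeed gives the weights $10$ and $18$. For $g=4$ the quintic drops out and the denominator is $\rho^4S_{123}$. The Aronhold invariant of the ternary cubic $f$ is proportional to $\rho^4S_{123}(1-S_{123}^3/8)$, and by \cite{MSV} it is a constant multiple of $F_4$. The last factor equals $1$ on the Jacobian locus, so (\ref{residue}) is the Belavin--Knizhnik formula.

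Our functions are algebraic and have singularities, whereas $F_4$ is a holomorphic modular form. We end by showing that this feature of genus four does not persist. Up to a constant, (\ref{proposal}) means that the $F^j$ vanish on the Jacobian locus and that
\be\label{system}
[i_{N+1},\ldots,i_M|\tau]=\det\Bigl(\frac{\partial F^j}{\partial Z_{i_k}}\Bigr)_{j,\ k>N}\,\Big|_{Z=\tau}\ .
\ee

\begin{proposition}\label{nogo}
Let $g\ge4$, and consider functions $F^1,\ldots,F^K$ that vanish on the Jacobian locus and satisfy (\ref{system}).
\begin{enumerate}
\item If $g\ge5$, they cannot all be holomorphic at a hyperelliptic period matrix.
\item They can be chosen meromorphic on $\HH_g$, and holomorphic at a general period matrix, if and only if $g$ is even. In that case they can be chosen to be meromorphic modular forms for ${\rm Sp}(2g,\ZZ)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Near a hyperelliptic surface, Teichm\"uller space has coordinates $s_1,\ldots,s_{2g-1}$, $y_1,\ldots,y_{g-2}$ in which the hyperelliptic involution acts by $y\mapsto-y$. By the local Torelli theorem of Oort and Steenbrink \cite{OS}, the period map embeds the quotient by this involution. In other words, the germs pulled back from $\HH_g$ are exactly the germs even in $y$.

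Let $\mathfrak m$ be the maximal ideal of the ring of even germs. The $s_k$ and the $y_iy_j$ form a basis of $\mathfrak m/\mathfrak m^2$, and their number is $2g-1+\binom{g-1}2=M$. The surjection from the cotangent space of $\HH_g$ to $\mathfrak m/\mathfrak m^2$ is therefore injective. If the $F^j$ are holomorphic at this point, it follows that every $dF^j$ vanishes there. On the slice $s=0$ the first derivatives of the $F^j$ are then $O(|y|^2)$, and all the determinants in (\ref{system}) are $O(|y|^{2K})$.

On the other hand, the $s_k$ and the $y_i^2$ are pulled back from $\HH_g$. By (\ref{bracket}), the ratio of $\bigwedge_kds_k\wedge\bigwedge_id(y_i^2)$ to $F$ is a linear combination of the left-hand sides of (\ref{system}), with holomorphic coefficients. This ratio is a unit times $y_1\cdots y_{g-2}$. Hence $g-2\ge2K=(g-2)(g-3)$, which forces $g=4$.

2. A change of marking that acts as $-1$ on homology fixes $\tau$, the products $\omega_i\omega_j$ and $\mu_{g,2}$, and it multiplies $\Phi_1^{13}$ by $(-1)^g$. For odd $g$ it changes the sign of the left-hand side of (\ref{system}), as is familiar for $\chi_{18}^{1/2}$, and leaves the right-hand side unchanged. Teichm\"uller space is connected and the left-hand side is not identically zero, so (\ref{system}) is impossible.

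Let $g$ be even. Choose rational functions $F^1,\ldots,F^K$ on $\mathcal A_g=\HH_g/{\rm Sp}(2g,\ZZ)$ that cut out the Jacobian locus transversally at a general point. Both sides of (\ref{system}) are then Pl\"ucker coordinates of the conormal space. They differ by a scalar factor, which is a rational section of $\lambda_1^{12-g}$ on $\M_g$, where $\lambda_1$ is the Hodge line bundle. Since $g$ is even, $\lambda_1^{12-g}$ descends to the open subset of $\mathcal A_g$ where the only automorphisms are $\pm1$. By Torelli's theorem $\M_g$ is birational to its image in $\mathcal A_g$. So the factor is the restriction of a meromorphic modular form of weight $12-g$, and we multiply $F^1$ by this form.
\end{proof}

\end{document}
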